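\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\la}{\Lambda}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathfrak i}
\newcommand{\Grass}{\mathfrak{Grass}}
\newcommand{\GGrass}{\operatorname{Gr-}\!\mathfrak{Grass}}
\newcommand{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\len}{length}

\title[Generic modules]{Generic modules for quivers with relations:\\ a short proof}
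\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson, Huisgen-Zimmermann and Thomas showed that, over a sufficiently large
algebraically closed field, each irreducible component of a variety of modules
contains a generic module, which is unique up to a field automorphism and has a
projective presentation of prescribed shape. We give a short proof of this
theorem, including both of its supplements. Existence, uniqueness and the
simultaneous choice of generic modules all come from one classical statement on
points of affine varieties. We also give short proofs of the structure theorems
of the same authors for truncated path algebras.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite dimensional algebra $\la=KQ/I$, where $K$ is an algebraically
closed field, $Q$ a quiver and $I$ an admissible ideal. Even when the
$\la$-modules cannot be classified, one may ask which properties hold on a dense
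open subset of an irreducible variety $\cC$ of modules. Such properties are
called \emph{generic} for $\cC$. Their study goes back to Kac \cite{Kac} and
Schofield \cite{Sch} for $I=0$, and was carried over to algebras with relations
by Crawley-Boevey and Schr\"oer \cite{CBS}.

Suppose that $I$ is defined over an algebraically closed subfield $k$ over which
$K$ has infinite transcendence degree. The group $\Gal$ of $k$-automorphisms of
$K$ then acts on $\la$-modules by twisting. The main theorem of Babson,
Huisgen-Zimmermann and Thomas \cite[Theorem 4.3]{BHT} provides, for each
irreducible component $\cC$, a single module having all $\Gal$-stable generic
properties of $\cC$. This module is unique up to twisting, and it is
characterized by having a minimal projective presentation whose coefficients
have transcendence degree $\dim\cC$ over $k$. The result is restated in
\cite{HZS} and \cite{GHZ}; the only earlier proof we know is the original one.
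Our purpose is to give a simpler proof of the full statement
(Theorem~\ref{main}). Only textbook facts are taken for granted.

\subsection*{The general case}

We rely on the following form of the existence of generic points in the sense of
Weil \cite{Weil}:
\begin{quote}
An irreducible locally closed set $Y\subseteq\bA^N$ contains a point whose only
polynomial equations over $k$ are those valid on all of $Y$.
\end{quote}
Taking $Y$ to be open in $\cC$ gives existence. Taking $Y$ to be the set of
presentations of one module gives uniqueness, since two points with the same
equations over $k$ are conjugate under $\Gal$. Enlarging $k$ gives the
simultaneous choice for several components.

Points with independent coordinates, on a component and on an orbit, are also the
basis of the original argument \cite[Lemma 4.4]{BHT}. There they are controlled
by transcendence bases. In particular, the uniqueness proof restricts an orbit to
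an intermediate field, compares three nested transcendence bases, and builds an
automorphism by induction on minimal polynomials. We keep track of the ideal of a
point instead. These steps then become unnecessary, as does the separate
dimension argument for existence, and the group action drops out of the key lemma
altogether.

\subsection*{Truncated path algebras}

When $I$ is generated by all paths of some fixed length, more is proved in
\cite{BHT}. Write $\Grass(\bS)$ for the variety of modules with radical layering
$\bS$, assumed nonempty, and $\GGrass(\bS)$ for its graded counterpart. The two
theorems highlighted in the introduction of \cite{BHT} amount to the following.

\begin{theoremA}
For truncated $\la$, the variety $\GGrass(\bS)$ is an iterated Grassmann bundle
over a product of Grassmannians, and $\Grass(\bS)$ is a bundle of affine spaces
over it. Both are irreducible, smooth and rational, and are covered by dense open
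affine spaces whose dimensions are computed from $Q$ and $\bS$.
\end{theoremA}

\begin{theoremB}
For truncated $\la$, a presentation and the skeleta of the generic module for
$\Grass(\bS)$ can be written down from $Q$ and $\bS$. Its syzygies are direct
sums of cyclic modules, and their isomorphism types depend only on $\bS$.
\end{theoremB}

We reprove these as Theorems \ref{bundle} and \ref{syz}. The bundle maps are
those of \cite[Theorem 5.9]{BHT}, but we establish them first and deduce
irreducibility from them. This removes the inductive construction of a module
with two given skeleta in \cite[Theorem 5.3]{BHT}. No transition functions need
to be computed, and a count of paths replaces the independence argument for
syzygies in \cite[Lemma 5.11]{BHT}.

Section 2 contains the definitions and, for completeness, a proof of the known
coordinatization in terms of which the main theorem is stated. A reader familiar
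with \cite{BHT} can go directly to Section 3.

\section{Skeleta and affine coordinates for $\Grass(\bS)$}

Let $e_1,\dots,e_n$ be the vertices of $Q$, let $J$ be the radical of $\la$, and
fix $L$ with $J^{L+1}=0$. Modules are finite dimensional left modules, and paths
are composed from right to left. We call $\la$ \emph{truncated} if $I$ is
generated by the paths of length $L+1$.

\subsection{The varieties $\Grass(\bS)$}

The \emph{radical layering} of a module $M$ is the sequence of isomorphism types
$\bS(M)=(J^lM/J^{l+1}M)_{0\le l\le L}$. Given a sequence
$\bS=(\bS_0,\dots,\bS_L)$ of semisimple modules of total dimension $d$, fix a
projective cover $P=\bigoplus_r\la z_r$ of $\bS_0$, where $z_r$ is the canonical
generator of a copy of $\la e(r)$ for some vertex $e(r)$. Set
\[
\Grass(\bS)=\{\text{submodules } C\subseteq JP \mid \bS(P/C)=\bS\}.
\]
Being given by rank conditions, this is a locally closed subvariety of the
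Grassmannian of subspaces of codimension $d$ in $P$. The group $\Aut_\la(P)$ acts
on it, and by uniqueness of projective covers the orbits correspond to the
isomorphism classes of the modules $P/C$. This group is connected, being open in
the vector space $\End_\la(P)$. Hence its orbits are irreducible, and it
stabilizes each irreducible component. Like all orbits of algebraic groups, the
orbits are locally closed \cite[Proposition 1.8]{Bor}.

\subsection{Skeleta and coordinates}

A \emph{path in $P$} is a formal expression $pz_r$, where $p$ is a path in $Q$ of
length at most $L$ starting in $e(r)$. It inherits length, end vertex and initial
subpaths from $p$, and it represents an element of $P$ and of every $P/C$.

\begin{definition}
A \emph{skeleton} (compatible with $\bS$) is a set $\sigma$ of paths in $P$ which
is closed under initial subpaths and, for all $l$ and $i$, contains exactly
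$\dim e_i\bS_l$ paths of length $l$ ending in $e_i$. In particular, it contains
all $z_r$. We write $\sigma_l$ and $\sigma_{\ge l}$ for the sets of its members of
length $l$ and of length $\ge l$. Let $\Grass(\sigma)$ be the set of those
$C\in\Grass(\bS)$ for which each $\sigma_l$ induces a basis of the $l$-th radical
layer of $P/C$. A module isomorphic to such a $P/C$ is said to \emph{have skeleton
$\sigma$}.

A path $b$ in $P$ is \emph{critical} if $b\notin\sigma$ but $b=\alpha p$ for an
arrow $\alpha$ and some $p\in\sigma$. In that case, $\sigma(b)$ denotes the set of
all $q\in\sigma$ which end in the same vertex as $b$ and satisfy
$\len q\ge\len b$. Finally, $N$ is the set of pairs $(b,q)$ with $b$ critical and
$q\in\sigma(b)$.
\end{definition}

The next lemma is due to Huisgen-Zimmermann \cite{HZ1,HZ2}. The modules $M_c$ in
its proof occur, for truncated $\la$, in the proof of \cite[Corollary 5.6]{BHT}.

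\begin{lemma}\label{charts}
The sets $\Grass(\sigma)$ form an open cover of $\Grass(\bS)$. For
$C\in\Grass(\sigma)$ there is a unique $c=(c_{b,q})\in\bA^N$ such that $C$
contains the elements
\[
g_b=b-\sum_{q\in\sigma(b)}c_{b,q}\,q\qquad(b\text{ critical}),
\]
and these elements generate $C$. The map $C\mapsto c$ is an isomorphism from
$\Grass(\sigma)$ onto a closed subvariety of $\bA^N$. If $I$ is generated by
elements of $kQ$ for a subfield $k\subseteq K$, the image is the zero set of
polynomials over $k$. If $\la$ is truncated, the image is all of $\bA^N$.
\end{lemma}

\begin{proof}
Let $C\in\Grass(\bS)$ and $M=P/C$. If a set $\sigma_l$ of paths of length $l$
induces a basis of the $l$-th layer of $M$, its extensions by one arrow span the
next layer, and we may select a basis $\sigma_{l+1}$ among them. Starting with
the $z_r$, we find that the $\Grass(\sigma)$ cover $\Grass(\bS)$.

For any skeleton $\sigma$, the set $\sigma_{\ge l}$ maps into $J^lM$ and has
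$\dim J^lM$ elements. So $C\in\Grass(\sigma)$ if and only if $\sigma$ is a basis
of $M$, which is an open condition. In that case $\sigma_{\ge l}$ is a basis of
$J^lM$. This yields the unique scalars $c_{b,q}$, and they are regular functions
of $C$ by Cramer's rule. In $P/\sum_b\la g_b$, the span of $\sigma$ contains the
$z_r$ and is stable under vertices and arrows. Hence this quotient has dimension
at most $d$, and $C=\sum_b\la g_b$.

For arbitrary $c\in\bA^N$, define a $KQ$-module $M_c$ with basis $\sigma$ as
follows. The space $e_iM_c$ is spanned by the paths ending in $e_i$. An arrow
$\alpha$ sends $p\in\sigma$ to $\alpha p$ if this path is in $\sigma$, to
$\sum_q c_{b,q}\,q$ if $b=\alpha p$ is critical, and to $0$ otherwise. Arrows
raise lengths, and each basis element is obtained by applying its own path to
some $z_r$. Therefore $M_c$, multiplied by the $l$-th power of the arrow ideal,
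is the span of $\sigma_{\ge l}$.

Put $Z=\{c\mid IM_c=0\}$. This is the zero set of the matrix entries of
generators of $I$, which are polynomials in $c$, over $k$ if the generators lie in
$kQ$. For truncated $\la$ we have $Z=\bA^N$. If $c$ comes from
$C\in\Grass(\sigma)$, then $M_c\cong P/C$, so $c\in Z$. Conversely, for $c\in Z$
the epimorphism $P\to M_c$, $z_r\mapsto z_r$, has a matrix which is polynomial in
$c$, and its kernel is a point of $\Grass(\sigma)$ with coordinates $c$. Passing
to this kernel is the inverse morphism.
\end{proof}

From now on we identify $C$ with $c$, so that $\Grass(\sigma)\subseteq\bA^N$. If
$M\cong P/C$, the skeleton $\sigma$ together with the set
$\{(b,q)\mid c_{b,q}\neq0\}$ is called a \emph{hypergraph} of $M$.

\section{Existence and uniqueness of generic modules}

\emph{In this section, $k\subseteq K$ is an algebraically closed subfield such
that $\trdeg_kK$ is infinite and $I$ is generated by elements of $kQ$. We write
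$\Gal$ for the group of $k$-automorphisms of $K$.}
\smallskip

Each $\phi\in\Gal$ acts on $\la$ and on $P$ through the coefficients of paths.
The induced map $C\mapsto\phi C$ is a homeomorphism of $\Grass(\bS)$, since it
applies $\phi$ to the Pl\"ucker coordinates relative to a basis of paths. On
$\Grass(\sigma)$ it applies $\phi$ to each $c_{b,q}$. Let $F_\phi(M)$ be the
module $M$ with the twisted multiplication $\lambda*m=\phi^{-1}(\lambda)m$. Then
$\phi$ induces an isomorphism $F_\phi(P/C)\cong P/\phi C$. The modules isomorphic
to some $F_\phi(M)$ are called \emph{$\Gal$-equivalent} to $M$. A property of
modules, or of tuples of modules, is \emph{$\Gal$-stable} if it is preserved by
isomorphisms and by applying any one $F_\phi$ to all entries.

\begin{definition}[{\cite[Definition 4.2]{BHT}}]
Let $\cC$ be an irreducible component of $\Grass(\bS)$. A module is \emph{generic
for $\cC$} if it is isomorphic to $P/C$ for a point $C\in\cC$ whose
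$\Aut_\la(P)$-orbit meets every nonempty $\Gal$-stable open subset of $\cC$.
\end{definition}

Such a module has every $\Gal$-stable generic property of $\cC$, because a stable
property which holds on an open set holds on the union of its $\Gal$-translates.

\begin{theorem}[{\cite[Theorem 4.3]{BHT}}]\label{main}
Every irreducible component $\cC$ of a nonempty variety $\Grass(\bS)$ has a
generic module, and any two generic modules for $\cC$ are $\Gal$-equivalent.
\smallskip

\noindent\textup{\textbf{Supplement 1.}} Let $\sigma$ be any skeleton with
$\cC\cap\Grass(\sigma)\neq\varnothing$. A module $G$ is generic for $\cC$ if and
only if
\[
G\;\cong\;P\Big/\sum_{b\ \mathrm{critical}}
\la\Bigl(b-\sum_{q\in\sigma(b)}c_{b,q}\,q\Bigr)
\]
for some $c\in\cC\cap\Grass(\sigma)$ with $\trdeg_kk(c)=\dim\cC$. In particular,
the generic modules have skeleton $\sigma$. Moreover, they all have the same
hypergraphs.
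\smallskip

\noindent\textup{\textbf{Supplement 2.}} Let $\cC_1,\cC_2,\dots$ be any sequence
of irreducible components of varieties $\Grass(\bS)$, for instance a list of all
of these countably many components. There are generic modules $G_i$ for the
$\cC_i$ such that, for any distinct indices $i_1,\dots,i_m$, the tuple
$(G_{i_1},\dots,G_{i_m})$ has all $\Gal$-stable generic properties of
$\cC_{i_1}\times\dots\times\cC_{i_m}$.
\end{theorem}

The proof follows Lemma~\ref{points}, which concerns affine space alone. For
$Y\subseteq\bA^N$, let $\id(Y)\subseteq k[X]=k[X_\nu\mid\nu\in N]$ be the ideal of
polynomials \emph{over $k$} vanishing on $Y$. Zero sets of polynomials over $k$
will be called \emph{$k$-closed}; they are $\Gal$-stable.

We recall two standard facts. As $k$ is algebraically closed,
$K\otimes_kk[X]/\mathfrak p$ is a domain for every prime $\mathfrak p$ of $k[X]$
\cite[Ch.~III, Corollary 1 to Theorem 40]{ZS}. By Noether normalization, it has
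the same dimension as $k[X]/\mathfrak p$. Thus the irreducible components of a
$k$-closed set are $k$-closed, and $\dim V=\dim k[X]/\id(V)$ for irreducible
$k$-closed $V$. Since a proper quotient of an affine domain has smaller
dimension, every point $c$ of such a $V$ satisfies
\begin{equation}\label{td}
\trdeg_kk(c)\le\dim V,\qquad\text{with equality if and only if }\id(c)=\id(V).
\end{equation}
In the case of equality, $c$ is called a \emph{generic point} of $V$. Parts (1)
and (2) below are classical \cite{Weil}; the proof of (1) is the one in
\cite[\S1A]{Mum}.

\begin{lemma}[Generic points]\label{points}
Let $Y\subseteq\bA^N$ be irreducible and locally closed, and let
$V\subseteq\bA^N$ be irreducible and $k$-closed.
\begin{enumerate}
\item If $F\subseteq K$ is a finitely generated field extension of $k$, there is
a point $y\in Y$ such that every polynomial over $F$ which vanishes at $y$
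vanishes on $Y$. In particular, $\id(y)=\id(Y)$.
\item The generic points of $V$ form a single $\Gal$-orbit, and this orbit lies
in every nonempty $\Gal$-stable open subset of $V$.
\item If $Y\subseteq V$ and $Y$ meets every nonempty $\Gal$-stable open subset of
$V$, then $Y$ contains a generic point of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak q=(f_1,\dots,f_s)$ be the prime ideal of $Y$ in $K[X]$. Choose
$h\in K[X]\setminus\mathfrak q$ such that $Y$ contains all points with
$f_1=\dots=f_s=0\neq h$. Enlarge $F$ by the coefficients of $h$ and the $f_j$. The
finitely generated domain $F[X]/(\mathfrak q\cap F[X])$ embeds into $K$ over $F$,
because $K$ is algebraically closed of infinite transcendence degree over $F$.
Let $y$ be the image of $X$. The polynomials over $F$ vanishing at $y$ are exactly
those in $\mathfrak q$. They include the $f_j$ but not $h$, so $y\in Y$.

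(2) The set of generic points is $\Gal$-stable. If $c$ and $c'$ belong to it,
$c\mapsto c'$ defines a $k$-isomorphism $k(c)\to k(c')$. This extends to an
automorphism of $K$, since $K$ is algebraically closed and has the same
transcendence degree over both fields. A nonempty open $U\subseteq V$ has
$\id(U)=\id(V)$, so it contains a generic point by (1). If $U$ is $\Gal$-stable,
it therefore contains all of them.

(3) For $f\in k[X]\setminus\id(V)$, the set $\{x\in V\mid f(x)\neq0\}$ is
nonempty, open and $\Gal$-stable, so it meets $Y$. Hence $\id(Y)=\id(V)$, and (1)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any $\sigma$ for which $V=\cC\cap\Grass(\sigma)$ is nonempty. Then $V$ is
dense and open in $\cC$. It is also an irreducible component of $\Grass(\sigma)$,
and hence $k$-closed.

If $C$ is a generic point of $V$, then $P/C$ is generic for $\cC$ by
Lemma~\ref{points}(2). Conversely, let $G$ be generic for $\cC$, and let
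$O\subseteq\cC$ be its orbit. Then $Y=O\cap V$ is nonempty and open in $O$, hence
irreducible and locally closed, and it contains a generic point of $V$ by
Lemma~\ref{points}(3). Thus, up to isomorphism,
\begin{center}
\emph{the generic modules for $\cC$ are the $P/C$ with $C$ a generic point of
$V$.}
\end{center}
This is the criterion of Supplement 1. Since the generic points form one
$\Gal$-orbit, existence and uniqueness follow. Finally, $\Gal$-equivalent modules
have the same hypergraphs, because $\phi(c_{b,q})=0$ if and only if $c_{b,q}=0$.

For Supplement 2, pick such a set $V_i$ in each $\cC_i$. Choose $c_i\in V_i$
recursively by Lemma~\ref{points}(1), with $F=k(c_1,\dots,c_{i-1})$, and let $G_i$
be the corresponding module. Some $\dim V_i$ of the coordinate functions are
algebraically independent on $V_i$, so their values at $c_i$ are algebraically
independent over $F$. By \eqref{td}, each tuple $(c_{i_1},\dots,c_{i_m})$ with
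distinct indices is therefore a generic point of the irreducible $k$-closed set
$V_{i_1}\times\dots\times V_{i_m}$. In particular, each $G_i$ is generic. A
$\Gal$-stable generic property of tuples holds on a nonempty $\Gal$-stable open
subset of this product, and Lemma~\ref{points}(2) completes the proof.
\end{proof}

\begin{remarks}
(1) In \cite{BHT}, a generic module for a component of the variety of all
$d$-dimensional modules, or of those with a given top, is by definition a generic
module for the corresponding component of some $\Grass(\bS)$. So
Theorem~\ref{main} covers these cases too.

(2) One can also work directly in the affine variety $\Mod_d(\la)$ of
$\la$-module structures on $K^d$. It is $k$-closed, and applying $\phi$ to matrix
entries induces $F_\phi$. Existence and uniqueness of generic modules are then
parts (2) and (3) of Lemma~\ref{points}, with $V$ a component and $Y$ a
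$\GL_d$-orbit. Skeleta are needed only to describe the presentation.
\end{remarks}

\section{Geometry and generic modules over truncated path algebras}

\emph{In this section, $\la$ is truncated and $\Grass(\bS)\neq\varnothing$.}
\smallskip

The paths in $P$ now form a basis, and their lengths define a grading
$P=\bigoplus_lP_l$. Let $\GGrass(\bS)$ and $\GGrass(\sigma)$ consist of the
homogeneous submodules in $\Grass(\bS)$ and $\Grass(\sigma)$. With $a_{ij}$
denoting the number of arrows from $e_j$ to $e_i$, put
\[
s_{li}=\dim e_i\bS_l,\qquad
m_{li}=\sum_ja_{ij}\,s_{l-1,j}-s_{li}\quad(1\le l\le L).
\]
Every skeleton has exactly $m_{li}$ critical paths of length $l$ ending in $e_i$.
So the numbers of pairs $(b,q)\in N$ with $\len q=\len b$ and with
$\len q>\len b$ are, respectively,
\[
N_0=\sum_{l\ge1}\sum_im_{li}\,s_{li}\qquad\text{and}\qquad
N_1=\sum_{h>l\ge1}\sum_im_{li}\,s_{hi}.
\]
By a \emph{bundle} we mean a Zariski-locally trivial morphism. An \emph{iterated
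Grassmann bundle} is a composite of bundles whose fibres are products of
Grassmannians.

\begin{theorem}[Structure of $\Grass(\bS)$; {\cite[Theorems 5.3, 5.9]{BHT}}]
\label{bundle}\mbox{}
\begin{enumerate}
\item $\GGrass(\bS)$ is projective, and is an iterated Grassmann bundle over
$\Grass(\bS_0,\bS_1,0,\dots,0)$. The latter is a product of Grassmannians.
\item $\Grass(\bS)$ is a bundle over $\GGrass(\bS)$ with fibre $\bA^{N_1}$.
\item The sets $\Grass(\sigma)\cong\bA^{N_0+N_1}$ and
$\GGrass(\sigma)\cong\bA^{N_0}$ cover $\Grass(\bS)$ and $\GGrass(\bS)$,
respectively, and each of them is dense and open. In particular, both varieties
are irreducible, smooth and rational.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $E=\bigoplus_iKe_i$, and let $A$ be the $E$-bimodule spanned by the
arrows, so that $P_l=A\otimes_EP_{l-1}$ for $1\le l\le L$. Let $X_l$ be the
projective variety of sequences $(C_0,\dots,C_l)$ of $E$-submodules
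$C_h\subseteq P_h$ with $P_h/C_h\cong\bS_h$ for all $h$, and
$AC_{h-1}\subseteq C_h$ for $h\ge1$. Then $X_0$ is a point,
$X_1=\Grass(\bS_0,\bS_1,0,\dots,0)$ and $X_L=\GGrass(\bS)$. Over $X_{l-1}$, the
spaces
\[
e_i(P_l/AC_{l-1})=e_iA\otimes_E(P_{l-1}/C_{l-1})
\]
form a vector bundle of rank $m_{li}+s_{li}$, namely a direct sum of tautological
quotient bundles. To choose $C_l$ is to choose, for each $i$, an
$m_{li}$-dimensional subspace of this space. Hence $X_l\to X_{l-1}$ is the fibre
product of the associated Grassmann bundles.

(2) For $C\in\Grass(\bS)$, consider the homogeneous submodule
\[
\pi(C)=\bigoplus_l\bigl(P_l\cap(C+J^{l+1}P)\bigr).
\]
Its $l$-th component is the kernel of the natural surjection from $P_l$ to the
$l$-th radical layer of $P/C$. Therefore $\pi(C)\in\GGrass(\bS)$, and
$\pi^{-1}(\GGrass(\sigma))=\Grass(\sigma)$. By Lemma~\ref{charts},
$\Grass(\sigma)=\bA^{N_0}\times\bA^{N_1}$. For $C$ in this set, $\pi(C)$ contains
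the lowest homogeneous component of each $g_b$. So $\pi$ keeps the first $N_0$
coordinates and replaces the others by zero. As the homogeneous submodules are
the fixed points of $\pi$, we get $\GGrass(\sigma)=\bA^{N_0}\times\{0\}$, and over
this open set $\pi$ is the projection.

(3) By (1), $\GGrass(\bS)$ is irreducible, so any two of the nonempty open sets
$\GGrass(\sigma)$ meet. Thus $\Grass(\bS)$ is covered by irreducible open sets
$\Grass(\sigma)$ which meet pairwise, and it is irreducible as well.
\end{proof}

For the first part of the next theorem, let $k$ be as in Section 3.

\begin{theorem}[Generic modules and syzygies; {\cite[Theorem B, Lemma 5.11]{BHT}}]
\label{syz}
Let $\sigma$ be any skeleton compatible with $\bS$.
\begin{enumerate}
\item The generic modules for $\Grass(\bS)$ are, up to isomorphism, the modules
$P/\sum_b\la g_b$ whose coefficients $c_{b,q}$ are algebraically independent over
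$k$. Their skeleta are all the skeleta compatible with $\bS$.
\item Every $C\in\Grass(\sigma)$ satisfies
\[
C=\bigoplus_{b\ \mathrm{critical}}\la g_b\;\cong\;
\bigoplus_{l\ge1}\bigoplus_i\bigl(\la e_i/J^{L+1-l}e_i\bigr)^{m_{li}}.
\]
Consequently, the syzygies $\Omega^t(M)$, $t\ge1$, of any module $M$ with radical
layering $\bS$ are direct sums of cyclic modules, and are determined by $\bS$ up
to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Supplement 1 of Theorem~\ref{main}, applied to $\cC=\Grass(\bS)$ and
$\Grass(\sigma)=\bA^N$.

For (2), let $b$ be critical of length $l$, ending in $e_i$. The module $\la b$ is
isomorphic to $\la e_i/J^{L+1-l}e_i$, and the paths with initial subpath $b$ form
a basis of it. Since $g_b\in e_iJ^lP$, the assignments $b\mapsto g_b$ define an
epimorphism $\bigoplus_b\la b\to C$. A path outside $\sigma$ has exactly one
critical initial subpath, and a path in $\sigma$ has none. So both sides have
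dimension $\dim P-d$, and the epimorphism is an isomorphism. This settles $t=1$.
Applying the result successively to $\Omega^1(M),\Omega^2(M),\dots$ gives the
rest.
\end{proof}

\end{document}
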